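\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp rates for harmonic functions on hyperbolic manifolds]
{Sharp rates in the Calder\'on--Stein and local Fatou theorems on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold which is Gromov hyperbolic and coercive.
For a harmonic function on $M$, we show that the oscillation, the energy and the maximal density of energy on non-tangential tubes control each other: all six distribution inequalities hold with the same exponents as for Brownian motion. They yield laws of the iterated logarithm at the points of divergence and $L^p$ inequalities for all $0<p<\infty$. We also prove a quantitative local Fatou theorem, with $L^q$ inequalities for all $0<q<1$. All the exponents are optimal. These results strengthen theorems of C.~Petit, which state that the three quantities are finite at almost the same boundary points.
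\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a harmonic function on the Euclidean half-space, non-tangential convergence can be read off from the size of the function in a cone. Up to a null set of boundary points, it is equivalent to boundedness \cite{Cal50}, to finiteness of the area integral \cite{Ste61}, to boundedness from below \cite{Car62}, and to finiteness of the density of the area integral \cite{Bro88}, a quantity introduced by R.F.~Gundy \cite{Gun83}.

In negative curvature, cones become tubes around geodesic rays and the area integral becomes an energy. F.~Mouton \cite{Mou95,Mou07} studied these criteria in pinched negative curvature. Building on A.~Ancona's potential theory \cite{Anc87,Anc90}, C.~Petit \cite{Pet13} established them on simply connected manifolds which are Gromov hyperbolic, coercive and roughly starlike. These theorems are qualitative. They do not compare the sizes of the quantities involved, nor their rates of growth when they are infinite.

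For Brownian motion, the corresponding comparisons between the maximum, the square function and the maximal local time are known \cite{BY81,Bas87,Dav87}. In the half-space and in Lipschitz domains, $L^p$ inequalities, exponential good-$\lambda$ inequalities and laws of the iterated logarithm were obtained in \cite{GS85,CWW85,MU86,BKM88,BM91}; see the book \cite{BM99}. For variable coefficients, there are $L^p$ comparisons between the first two quantities (see \cite{AHMT23}), and C.~Sweezy \cite{Swe91} extended the subgaussian estimate of \cite{CWW85} to a restricted class of operators. Hardy spaces in pinched negative curvature were studied by H.~Arai \cite{Ara01}. Our aim is to prove the sharp comparisons on every coercive Gromov hyperbolic manifold.

We first fix the setting. A manifold has \emph{bounded local geometry} if its balls of some fixed radius admit uniformly bi-Lipschitz smooth charts. It is \emph{coercive} if moreover the bottom $\lambda_1$ of its spectrum is positive. We say that $M$ satisfies condition (H) if it is a complete connected Riemannian manifold of dimension at least $2$ which is coercive and Gromov hyperbolic. Let $o\in M$ be a base point, and let $\mu$ be the harmonic measure at $o$ on the geometric boundary $\partial M$. For $\theta\in\partial M$, $c>0$ and $0\le s\le t\le\infty$, set
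$$\Gamma_c^\theta(s,t):=\{x \mid d(x,\gamma([s,t]))<c \text{ for some geodesic ray $\gamma$ from $o$ to $\theta$}\}.$$
We write $\Gamma_c^\theta(t):=\Gamma_c^\theta(0,t)$ and $\Gamma_c^\theta:=\Gamma_c^\theta(\infty)$, and we call $\Gamma_c^\theta(s,\infty)$ a \emph{tail} of $\Gamma_c^\theta$. A function \emph{converges non-tangentially} at $\theta$ if it has a finite limit at $\theta$ along every tube $\Gamma_c^\theta$.

Let $u$ be harmonic on an open set $V$, and let $\Delta=\operatorname{div}\nabla$. The \emph{density of energy} at level $r$ is the positive measure $\sigma_r:=\frac12\Delta|u-r|$. We put $D^r(V):=\sigma_r(V)$ and
$$N(V):=\sup_V u-\inf_V u,\qquad A(V):=\Big(\int_V|\nabla u|^2\Big)^{1/2},\qquad D(V):=\sup_{r\in\R}D^r(V).$$
For any such functional $F$ we write $F_c(\theta,t):=F(\Gamma_c^\theta(t))$ and $F_c(\theta):=F(\Gamma_c^\theta)$.

\begin{theorem}\label{thm:main}
Let $M$ satisfy condition \textup{(H)} and let $F,F'$ be two distinct functionals among $N,A,D$. Set $\kappa=2$ if one of them is $A$, and $\kappa=1$ otherwise. For every $c>0$ there are $c'>c$ and $C,k>0$ such that every harmonic function $u$ on $M$ has the following properties.
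\begin{enumerate}
\item For all $s,\tau>0$,
$$\mu\{\theta\mid\exists t,\ F_c(\theta,t)>\tau s \text{ and } F'_{c'}(\theta,t)\le s\}\le C\exp(-k\tau^\kappa).$$
\item At $\mu$-almost every $\theta$ where $u$ does not converge non-tangentially, $F'_{c'}(\theta,t)\to\infty$ and
$$\limsup_{t\to\infty}\frac{F_c(\theta,t)}{F'_{c'}(\theta,t)\,\big(\log\log F'_{c'}(\theta,t)\big)^{1/\kappa}}\le C.$$
\item For all $0<p<\infty$, $\|F_c\|_{L^p(\mu)}\le C_p\|F'_{c'}\|_{L^p(\mu)}$. Here $C_p$ does not depend on $u$, and $C_p\le Cp^{1/\kappa}$ for $p\ge1$.
\end{enumerate}
\end{theorem}

We then turn to the weaker criteria, namely a one-sided bound or a finite density at a single level. Both are captured by the functional
$$L(V):=\inf_{r\in\R}\big(|r-u(o)|+D^r(V)\big).$$
Indeed, if $o\in V$, then $L(V)\le u(o)-\inf_Vu$ and $L(V)\le|u(o)|+D^0(V)$.

\begin{theorem}\label{thm:fatou}
Let $M$ satisfy condition \textup{(H)}. For every $c>0$ and $0<q<1$ there are $c'>c$ and $C>0$ such that every harmonic function $u$ on $M$ has the following properties.
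\begin{enumerate}
\item For all $s,\tau>0$,
$$\mu\{\theta\mid\exists t,\ N_c(\theta,t)>\tau s\text{ and }L_{c'}(\theta,t)\le s\}\le C\tau^{-q}.$$
\item At $\mu$-almost every $\theta$ where $u$ does not converge non-tangentially, $L_{c'}(\theta,t)\to\infty$ and, for $t$ large enough,
$$N_c(\theta,t)\le C\,L_{c'}(\theta,t)\big(\log L_{c'}(\theta,t)\big)^{1/q}.$$
\item $\|N_c\|_{L^q(\mu)}\le C\|L_{c'}\|_{L^q(\mu)}$.
\end{enumerate}
\end{theorem}

The models for (2) and (3) are W.M.~Hirsch's law for random walks \cite{Hir65} and D.L.~Burkholder's one-sided maximal inequality \cite{Bur75}. The qualitative theory follows, with an exceptional set which does not depend on the level $r$.

\begin{corollary}\label{cor:qual}
Let $M$ satisfy condition \textup{(H)}. There is $c_0>0$ such that, if $u$ is harmonic on an open set $U\subset M$, the following properties are equivalent for $\mu$-almost every $\theta$.
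\begin{enumerate}
\item Some tail of $\Gamma_{c_0}^\theta$ lies in $U$, and $D^r$ is finite on it for some $r\in\R$.
\item Every tube $\Gamma_c^\theta$ has a tail in $U$ on which $N$, $A$ and $D$ are finite, and $u$ converges non-tangentially at $\theta$.
\end{enumerate}
\end{corollary}

Property (1) holds as soon as $u$ is bounded from below, or has finite energy, on a tail of $\Gamma_{c_0}^\theta$ contained in $U$. Hence Corollary \ref{cor:qual} contains the four main statements of \cite{Pet13}, for apertures $c\ge c_0$. A Euclidean dichotomy of this kind is due to S.J.~Gardiner and M.~Manolaki \cite{GM21}. Simple connectivity is not used here, and rough starlikeness follows from (H), as was already shown by \'A.~Mart\'inez-P\'erez and J.M.~Rodr\'iguez \cite{MR21}.

Our last result says that the exponents cannot be improved and that $c_0$ cannot be taken arbitrarily small.

\begin{theorem}\label{thm:optimal}
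In the hyperbolic plane $\mathbb H^2$, let $c>0$ and $c'\ge\max(c,c_0)$.
\begin{enumerate}
\item For each of the six pairs $(F,F')$, there is a harmonic function for which the upper limit in Theorem \ref{thm:main}(2) is positive almost everywhere. The best constant $C_p$ is at least $kp^{1/\kappa}$ for large $p$.
\item Each of the three assertions of Theorem \ref{thm:fatou} is false for $q=1$.
\end{enumerate}
Moreover, there is a harmonic function on $\mathbb H^2\times\mathbb S^2$ which is positive on every tube $\Gamma^\theta_{\pi/2}$ and converges non-tangentially at no point.
\end{theorem}

The last example shows that Corollary 1.2 and Theorem 1.3 of \cite{Pet13}, which are stated for all $c>0$, have to be read with $c$ large, as in Lemma 5.1 of that paper. We do not determine the best apertures $c_0$ and $c'$.

In the disc, Theorem \ref{thm:main} overlaps with the Euclidean work cited above. To our knowledge, Theorems \ref{thm:main} and \ref{thm:fatou} are new even in pinched negative curvature. The main new ingredient is Proposition \ref{prop:ito}, an It\^o formula all of whose terms are localized in a tube. It replaces the compactly supported reproducing formula of \cite{CWW85}, which relies on convolution. Related formulas for smooth functions on the half-space appear in \cite{GKLN03,LN26}.

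The paper is organized as follows. Section \ref{sect:prelim} recalls the geometry and the potential theory, and section \ref{sect:harnack} contains the local estimates. The It\^o formula is proved in section \ref{sect:ito}. In section \ref{sect:density} we prove assertions (1) and (3) of Theorem \ref{thm:main}. Section \ref{sect:fatou} contains the proofs of Theorem \ref{thm:fatou}, of Corollary \ref{cor:qual} and of the remaining assertion of Theorem \ref{thm:main}. Theorem \ref{thm:optimal} is proved in section \ref{sect:optimal}.

\section{Preliminaries}\label{sect:prelim}

From now on $M$ satisfies (H), and $|x|:=d(o,x)$. The positive constants $C$ and $k$ may change from line to line. They depend on $M$ and on the apertures and radii under consideration, but \emph{never on $u$ or on the base point $o$}. We write $f\asymp g$ for $kg\le f\le Cg$, and $O(1)$ for a quantity bounded in terms of $M$ alone. The subsets of $\partial M$ which we measure are Borel, analytic or coanalytic, hence measurable.

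\subsection{Gromov hyperbolic spaces}

We use the following standard facts about the Gromov product $(x,y)_z$ on $\overline M=M\cup\partial M$ (see \cite{BH99}). We have $(x,y)_z=d(z,[x,y])+O(1)$ for any geodesic $[x,y]$. Geodesics from $z$ to $x$ and from $z$ to $y$ stay at distance $O(1)$ up to time $(x,y)_z$. Two rays with the same endpoint and with origins at distance $O(1)$ stay at distance $O(1)$. For each $\theta$ we fix a ray $\gamma_\theta$ from $o$ to $\theta$.

Fix $\alpha>0$ small enough and put $\ell_t:=e^{-\alpha t}$. By \cite[Chapter 4]{BHK01}, the completion of $M$ for the length metric $\rho$ defined by $e^{-\alpha|x|}ds$ is $\overline M$, and
$$\rho(x,y)\asymp e^{-\alpha(x,y)_o}\min(1,d(x,y)).$$
In particular, for $x\in M$ and $\theta\in\partial M$,
\begin{equation}\label{eq:rho}
\rho(x,\theta)\asymp \ell_{|x|}\,e^{\alpha d(x,\gamma_\theta)}.
\end{equation}
A function which is $1$-Lipschitz for $\rho$ has gradient at most $\ell_{|x|}$ at $x$. Balls for $\rho$ are denoted by $B_\rho$.

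\subsection{Coercive manifolds}

By bounded local geometry, balls of a fixed radius have volume $\asymp1$. The Harnack, Caccioppoli and Poincar\'e inequalities hold uniformly on such balls, with a slightly larger concentric ball on the right-hand side.

Let $G(x,y)$ be the Green function. The following results are due to Ancona \cite{Anc87,Anc90}; see also \cite{KL18}. We have $G(x,y)\asymp1$ if $d(x,y)=1$. We may thus put $g:=\min(G,\sup_{d\ge1}G)$, so that $g=G$ when $d\ge1$ and $g\asymp 1$ when $d\le 1$. Then
\begin{equation}\label{eq:ancona}
g(x,y)\le Ce^{-kd(x,y)},\qquad g(x,z)\asymp g(x,y)g(y,z)\ \text{ if } d(y,[x,z])\le R,
\end{equation}
where the constants in the second estimate depend on $R$. The Martin compactification is $\overline M$. Brownian motion started at $x$ converges almost surely to a point of $\partial M$, with law $\mu_x$, and $\frac{d\mu_x}{d\mu_y}(\theta)=\lim_{z\to\theta}G(x,z)/G(y,z)$. Hence
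\begin{equation}\label{eq:RN}
\frac{d\mu_x}{d\mu_y}(\theta)\asymp g(x,y)\quad\text{if } d(y,[x,\theta))\le R.
\end{equation}
We shall also need the bound
\begin{equation}\label{eq:Gint}
\int_{B(x,1)}G(z,y)\,dz\le Cg(x,y).
\end{equation}
For $d(x,y)\ge3$ this is Harnack's inequality. Otherwise, note that the left-hand side is a function $f$ of $y$ with $-\Delta f=\ind_{B(x,1)}$ and $\|f\|_2\le C/\lambda_1$, so that $f\le C$ by the local boundedness theorem.

We abbreviate $G:=G(o,\cdot)$ and $g:=g(o,\cdot)$.

\begin{lemma}\label{lem:green}
Let $\psi$ be continuous on $\overline M$, locally Lipschitz on $M$ and zero near $o$. If $\nabla\psi\cdot\nabla G$ is integrable, then $\int\psi\,d\mu=-\int_M\nabla\psi\cdot\nabla G$.
\end{lemma}

\begin{proof}
For a regular value $\varepsilon$, the set $\{G>\varepsilon\}$ is a smooth bounded domain with Green function $G-\varepsilon$. Green's formula gives the identity on this domain, with its own harmonic measure. As $\varepsilon\to0$ these measures converge weakly to $\mu$, because Brownian motion converges.
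\end{proof}

\subsection{Shadows}

The next lemma is a form of \cite[Lemma 5.1]{Pet13} which does not assume rough starlikeness, and in fact implies it.

\begin{lemma}\label{lem:shadow}
There is $c_1=O(1)$ such that the shadows $S(x):=\{\theta\mid x\in\Gamma_{c_1}^\theta\}$ satisfy $\mu_x(S(x))\ge\frac12$ for all $x\in M$. Moreover,
$$\mu(S(x))\asymp g(x),\qquad \mu(B_\rho(\theta,\ell_t))\asymp g(\gamma_\theta(t))\quad(t\ge0).$$
In particular $\mu$ is doubling on $(\partial M,\rho)$.
\end{lemma}

\begin{proof}
If $|x|<c_1$ then $S(x)=\partial M$. Otherwise let $y\in[x,o]$ be at distance $c_1/2$ from $x$. For $\theta\notin S(x)$ we have $(o,\theta)_x\ge c_1-O(1)$, so $[x,\theta)$ passes at distance $O(1)$ from $y$. By \eqref{eq:RN} and \eqref{eq:ancona}, $\mu_x(\partial M\setminus S(x))\le Cg(x,y)\le\frac12$ if $c_1$ is large.

By \eqref{eq:RN}, $d\mu/d\mu_x\asymp g(x)$ on $S(x)$, which gives the first estimate. For the second one, \eqref{eq:rho} shows that $B_\rho(\theta,\ell_t)$ contains $S(\gamma_\theta(t+O(1)))$, and that the rays to its boundary points pass at distance $O(1)$ from $\gamma_\theta(t)$. We conclude by \eqref{eq:RN} and Harnack's inequality.
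\end{proof}

\subsection{Cubes and change of base point}

We use the adjacent dyadic systems of T.~Hyt\"onen and A.~Kairema \cite[Theorems 2.2 and 4.1, and the proof of the latter]{HK12}. After reindexing the generations, they give $j_0=O(1)$ sequences $(\mathcal P^j_n)_{n\in\mathbb Z}$, $1\le j\le j_0$, of finite Borel partitions of $\partial M$ such that:
\begin{itemize}
\item $\mathcal P^j_{n+1}$ refines $\mathcal P^j_n$;
\item each cell of $\mathcal P^j_n$ has diameter at most $C\ell_n$ and contains a ball of $\partial M$ of radius $k\ell_n$;
\item each set of diameter at most $\ell_n$ lies in a cell of $\mathcal P_n^j$ for some $j$.
\end{itemize}

The \emph{cubes of level $m$} are the cells of $\mathcal P_m^1$ if $m\ge1$, and $\partial M$ itself if $m=0$. For such a cube $Q$ we choose $\xi\in Q$ and put $x_Q:=\gamma_\xi(m)$. For $\theta\in Q$, any ray $\gamma'$ from $x_Q$ to $\theta$ satisfies $d(\gamma'(t),\gamma_\theta(m+t))=O(1)$. By \eqref{eq:RN} and Lemma \ref{lem:shadow},
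\begin{equation}\label{eq:base}
\mu(Q)\asymp g(x_Q),\qquad \mu(E)\asymp\mu(Q)\,\mu_{x_Q}(E)\quad\text{for }E\subset Q.
\end{equation}
Since our constants do not depend on the base point, a distribution inequality can be \emph{localized} to $Q$. We apply it with base point $x_Q$ and use \eqref{eq:base}. The tubes then start at level $m$, their apertures change by $O(1)$, and the bound is multiplied by $C\mu(Q)$.

For stopping time arguments we use discrete tubes. Let $x_i(\theta)$ be the point $x_Q$ of the cube of level $i$ containing $\theta$, and put
$$W_R^\theta(m,n):=\bigcup_{m\le i\le n}B(x_i(\theta),R).$$
This set only depends on the cube of level $n$ containing $\theta$. We always take $R$ so large that $x_{i+1}(\theta)\in B(x_i(\theta),R)$. The sets $W_R^\theta(m,n)$ and $\Gamma_R^\theta(m,n)$ contain each other after a change of $R$ by $O(1)$.

\section{Harnack inequalities}\label{sect:harnack}

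The measure $\sigma_r$ is carried by $\{u=r\}$. For $\psi$ Lipschitz with compact support in the domain of $u$,
\begin{equation}\label{eq:sigma}
\sigma_r(\psi)=-\frac12\int\operatorname{sgn}(u-r)\,\nabla u\cdot\nabla\psi .
\end{equation}
This is continuous in $r$, since $\nabla u=0$ almost everywhere on each level set. Computing $\Delta\phi(u)$ in two ways, for $\phi''=f$, gives the occupation formula $f(u)|\nabla u|^2dx=\int f(r)\sigma_r\,dr$. In particular, on every open set,
\begin{equation}\label{eq:AND}
A^2=\int_\R D^r\,dr\le ND.
\end{equation}

\begin{lemma}\label{lem:local}
Let $R\ge1$, $B=B(x,R)$, and let $u$ be harmonic on $B'=B(x,R+1)$. For every $r\in\R$,
\begin{equation}\label{eq:harnack}
\sup_B|u-r|\le C\Big(\inf_B|u-r|+D^r(B')\Big).
\end{equation}
Moreover $F(B)\le CF'(B')$ for all $F,F'\in\{N,A,D\}$.
\end{lemma}

\begin{proof}
We may assume $r=0$. Choose a smooth domain $V$ with $B(x,R+\frac12)\subset V\Subset B'$. Let $h_\pm\ge0$ be harmonic on $V$ with boundary values $u^\pm$. Then $u=h_+-h_-$, and
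$$P:=h_+-u^+=h_--u^-=\min(h_+,h_-)$$
satisfies $-\Delta P=\sigma_0$ in $V$ and $P=0$ on $\partial V$. With $b:=\inf_BP$, we get
$$\lambda_1b^2\operatorname{vol}(B)\le\int_V|\nabla\min(P,b)|^2=\int_V\min(P,b)\,d\sigma_0\le b\,D^0(B').$$
Thus one of the two functions, say $h_-$, has infimum at most $CD^0(B')$ on $B$. By Harnack's inequality the same holds for its supremum. Since $h_+\le|u|+h_-$, Harnack's inequality for $h_+$ gives \eqref{eq:harnack}.

Taking $r=u(x)$ gives $N(B)\le CD(B')$. Caccioppoli's inequality gives $A(B)\le CN(B')$, and \eqref{eq:sigma} with a cut-off function gives $D(B)\le CA(B')$. These three bounds also hold with $R+\frac12$ in place of $R+1$, so the other ones follow by composition.
\end{proof}

\section{A non-tangential It\^o formula}\label{sect:ito}

For $v$ locally Lipschitz and $w$ Lipschitz with compact support, we write $\pair{\Delta v}{w}:=-\int\nabla v\cdot\nabla w$. This section is devoted to the following result.

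\begin{proposition}\label{prop:ito}
Let $c>0$. There are $c^*>c$ and, for $\theta\in\partial M$ and $n\in\mathbb N$, Lipschitz functions $w_n^\theta$ with compact support in $\Gamma_{c^*}^\theta(n)$ such that
$$k\ind_{\Gamma_c^\theta(n)}\le w_n^\theta\le C$$
and such that the following holds. Let $v$ be locally Lipschitz on $M$ and let $\beta,\tau>0$. For $\theta$ outside a set of measure at most $Ce^{-k\tau}$, and for all $n$,
\begin{equation}\label{eq:ito}
\big|v(\gamma_\theta(n))-v(o)-\pair{\Delta v}{w_n^\theta}\big|\le\frac\tau\beta+C\beta\int w_n^\theta|\nabla v|^2+Ce_n^\theta(v),
\end{equation}
where
$$e_n^\theta(v):=\sum_{x\in\{o,\gamma_\theta(n)\}}\Big(\|\nabla v\|_{L^2(B(x,c^*))}+\operatorname*{osc}_{B(x,c^*)}v\Big).$$
\end{proposition}

Conditioning Brownian motion to exit at $\theta$ leads to estimates of this type with the weight $G\cdot K(\cdot,\theta)$, where $K$ is the Poisson kernel. That weight is positive everywhere, and the point is to replace it by one which vanishes outside a tube. It is also important that the same weight appears on both sides of \eqref{eq:ito}.

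\subsection{Partitions of unity}

For each integer $n\ge3$, let $Y_n$ be a maximal $1$-separated subset of the sphere $\{|x|=n\}$, and let $Y:=\bigcup_nY_n$. By Lemma \ref{lem:shadow}, every point of $M$ is at distance less than $c_1$ from a ray starting at $o$. Hence there is $\Lambda_0\ge1$, $\Lambda_0=O(1)$, such that the balls $B_\rho(y,\Lambda_0\ell_n)$, $y\in Y_n$, cover $\{x\in\overline M\mid |x|\ge n-1\}$ and contain $S(y)$. For $y\in Y_n$, set
$$\varphi_y:=\big(2\Lambda_0-\rho(\cdot,y)/\ell_n\big)_+,\qquad \phi_y:=\frac{\varphi_y^2}{\max\big(1,\sum_{y'\in Y_n}\varphi_{y'}^2\big)}.$$
Two points of $Y_n$ at $\rho$-distance $O(1)\ell_n$ are at distance $O(1)$, so the supports of these functions have bounded overlap. Therefore $\sqrt{\phi_y}$ is $C/\ell_n$-Lipschitz for $\rho$, and $\sum_{y\in Y_n}\phi_y=1$ on $\{|x|\ge n-1\}$. By Lemma \ref{lem:shadow}, $\int\phi_yd\mu\asymp g(y)$. For $x\in M$ and $\theta\in\partial M$, put
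$$\eta_y(\theta):=\frac{\phi_y(\theta)}{\int\phi_yd\mu},\qquad H_n(x,\theta):=\sum_{y\in Y_n}\phi_y(x)\eta_y(\theta).$$
Then
\begin{equation}\label{eq:mass}
\int H_n(x,\theta)\,d\mu(\theta)=1\qquad\text{for }|x|\ge n-1.
\end{equation}

Let $\chi_n$ be equal to $0$ for $|x|\le n-1$, to $1$ for $|x|\ge n$, and to $\cos^2(\frac\pi2(|x|-n))$ in between. For $y\in Y_n$ set $\Phi_y:=(\chi_n-\chi_{n+1})\phi_y$. This function is supported in $B(y,O(1))$ and satisfies $|\nabla\Phi_y|^2\le C\Phi_y$. Moreover $\sum_{|y|<n}\Phi_y=\chi_3-\chi_n$.

By Caccioppoli's inequality, $\|\nabla G\|_{L^2(B(z,1))}\le Cg(z)\le C\mu(S(z))$ for $|z|\ge2$. Let $y\in Y_n$ and $i\ge n-1$, and let $z$ run over a maximal $1$-separated subset of $\supp\phi_y\cap\{i\le|x|\le i+1\}$. The shadows $S(z)$ have bounded overlap and lie in $B_\rho(y,C\ell_n)$. Hence
\begin{equation}\label{eq:flux}
\int_{\supp\phi_y\cap\{i\le|x|\le i+1\}}|\nabla G|\le Cg(y)\qquad(i\ge n-1).
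\end{equation}

\subsection{Decomposition into atoms}

Fix a large $\Lambda=O(1)$. For $y\in Y_n$, let $\mathcal A_y$ be the Banach space of Lipschitz functions $a$ on $\partial M$ which vanish outside $B_\rho(y,\Lambda\ell_n)$ and satisfy $\int a\,d\mu=0$. Its norm is $\|a\|_\infty+\ell_n\operatorname{Lip}(a)$. Let $\bar v(x)$ denote the mean of $v$ on $B(x,1)$.

\begin{lemma}\label{lem:atoms}
There is $R=O(1)$ with the following property. To every locally Lipschitz function $v$ one can associate linearly functions $V_n$ on $\partial M$, $n\ge3$, and $a_y\in\mathcal A_y$, $y\in Y$, such that
\begin{gather}
V_{n+1}-V_n=\sum_{y\in Y_n}\big(a_y+\pair{\Delta v}{\Phi_yG}\,\eta_y\big),\label{eq:increment}\\
\|a_y\|_{\mathcal A_y}\le C\|\nabla v\|_{L^2(B(y,R))},\label{eq:atom}\\
|V_n(\theta)-\bar v(\gamma_\theta(n))|\le C\|\nabla v\|_{L^2(B(\gamma_\theta(n),R))}.\label{eq:Vn}
\end{gather}
\end{lemma}

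\begin{proof}
Define $v_n:=\sum_{y\in Y_n}\bar v(y)\phi_y$ on $\overline M$, and
\begin{align*}
f_n&:=\chi_{n+1}(v_{n+1}-v)-\chi_n(v_n-v), & T_n&:=(v_n-v)\nabla\chi_n+\chi_n\nabla v_n,\\
J_n&:=T_n\cdot\nabla G+G\,\nabla v\cdot\nabla\chi_n, & Z_n&:=G(\chi_n-\chi_{n+1})\nabla v-f_n\nabla G.
\end{align*}
These four objects vanish for $|x|<n-1$. We have $f_n=v_{n+1}-v_n$ for $|x|\ge n+1$, in particular on $\partial M$, and
$$\nabla f_n=T_{n+1}-T_n+(\chi_n-\chi_{n+1})\nabla v.$$

Let $y\in Y_n$ and $\epsilon_y:=\|\nabla v\|_{L^2(B(y,R))}$, with $R$ large. The four objects do not change when a constant is added to $v$, so we may estimate them assuming $\bar v(y)=0$. By Poincar\'e's inequality, the $L^2$ norm of $v$ on $\supp\phi_y\cap\{n-1\le|x|\le n+1\}$ is at most $C\epsilon_y$, and so are the means $|\bar v(y')|$ for the points $y'\in Y_n\cup Y_{n+1}$ at distance $O(1)$ from $y$. Hence $v_n$ and $v_{n+1}$ are bounded by $C\epsilon_y$, and are $C\epsilon_y/\ell_n$-Lipschitz for $\rho$, on $B_\rho(y,3\Lambda_0\ell_n)$. We use the Cauchy--Schwarz inequality for $|x|\le n+1$, and \eqref{eq:flux} with a geometric series for $|x|\ge n+1$. This gives
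\begin{equation}\label{eq:JZ}
\int\phi_y\Big(|J_n|+|J_{n+1}|+\frac{\ell_{|x|}}{\ell_n}|Z_n|\Big)dx\le C\epsilon_y\,g(y).
\end{equation}

Now fix $\theta$ and write $H_n=H_n(\cdot,\theta)$. By \eqref{eq:flux}, Lemma \ref{lem:green} applies to $H_nf_n$ and gives
\begin{multline*}
\sum_{y\in Y_n}\eta_y(\theta)\int\phi_yf_n\,d\mu=-\int f_n\nabla H_n\cdot\nabla G\\
-\int H_n(T_{n+1}-T_n)\cdot\nabla G-\int H_n(\chi_n-\chi_{n+1})\nabla v\cdot\nabla G.
\end{multline*}
Since $H_n(\chi_n-\chi_{n+1})=\sum_{y\in Y_n}\eta_y(\theta)\Phi_y$, the last term, with its sign, equals
$$\sum_{y\in Y_n}\eta_y(\theta)\pair{\Delta v}{\Phi_yG}+\int G\,\nabla v\cdot\nabla\big(H_n(\chi_n-\chi_{n+1})\big).$$
Collecting terms, we obtain
$$\sum_{y\in Y_n}\eta_y(\theta)\int\phi_yf_n\,d\mu=\sum_{y\in Y_n}\eta_y(\theta)\pair{\Delta v}{\Phi_yG}+\int Z_n\cdot\nabla H_n+\int H_n(J_n-J_{n+1}).$$
On the other hand $v_{n+1}-v_n=\sum_{y\in Y_n}\phi_yf_n$ on $\partial M$. So \eqref{eq:increment} holds with
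\begin{align*}
V_n(\theta)&:=v_n(\theta)+\int H_nJ_n,\\
a_y(\theta)&:=\phi_y(\theta)f_n(\theta)-\eta_y(\theta)\int\phi_yf_n\,d\mu+\int\phi_y\big(Z_n\cdot\nabla H_n+(H_{n+1}-H_n)J_{n+1}\big).
\end{align*}

By \eqref{eq:mass}, $a_y$ has mean zero. Let $x\in\supp\phi_y$. As functions of $\theta$, the kernels $H_n(x,\cdot)$, $H_{n+1}(x,\cdot)$ and $(\ell_n/\ell_{|x|})\nabla_xH_n(x,\cdot)$ vanish outside $B_\rho(y,\Lambda\ell_n)$. They are bounded by $C/g(y)$ and have Lipschitz constant at most $C/(g(y)\ell_n)$. Thus \eqref{eq:atom} follows from \eqref{eq:JZ}. Finally, $\phi_y(\theta)\ne0$ implies $d(y,\gamma_\theta(n))=O(1)$. So \eqref{eq:Vn} follows from \eqref{eq:JZ} and Poincar\'e's inequality, after enlarging $R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ito}}

Replacing $v$ by $\beta v$, we may assume $\beta=1$. The radius $c^*$ is taken large enough for all the inclusions below.

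\medskip\noindent\textbf{Step 1: regrouping the atoms.}
By \eqref{eq:atom}, $a_y=\mathcal T_y(\nabla v)$, where $\mathcal T_y$ is a linear map of norm at most $C$ from the gradient fields in $L^2(B(y,R))$ to $\mathcal A_y$. We extend it to the closure of this subspace, and by zero to its orthogonal complement. For $z\in Y$, put
$$b_z:=\sum_{y\in Y}\mathcal T_y(\Phi_z\nabla v),\qquad s_z^2:=\int\Phi_z|\nabla v|^2.$$
Only points $y$ at distance $O(1)$ from $z$ contribute. So $b_z$ has mean zero, vanishes outside $B_\rho(z,C\ell_{|z|})$, is bounded by $Cs_z$ and is $Cs_z/\ell_{|z|}$-Lipschitz.

The difference $\sum_{|y|<n}a_y-\sum_{|z|<n}b_z$ is a sum of terms of two kinds. The terms $\mathcal T_y((1-\chi_3)\nabla v)$ vanish unless $|y|=O(1)$. The terms $\pm\mathcal T_y(\Phi_z\nabla v)$, in which exactly one of $|y|,|z|$ is less than $n$, vanish at $\theta$ unless $y$ and $z$ are at distance $O(1)$ from $\gamma_\theta(n)$. This difference is therefore bounded at $\theta$ by $Ce_n^\theta(v)$.

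\medskip\noindent\textbf{Step 2: the weights.}
Fix a large integer $m=m(c)$. For each $z\in Y$ we can choose $j(z)$ and a cell $Q_z\in\mathcal P^{j(z)}_{|z|-m}$, independent of $v$, which contains the supports of $b_z$ and $\eta_z$ and all the points $\theta$ such that $\Gamma_c^\theta$ meets $\supp\Phi_z$. Then $\mu(Q_z)\asymp g(z)$, and $\theta\in Q_z$ implies $d(z,\gamma_\theta(|z|))\le C$. Set
$$w_n^\theta:=\sum_{|z|<n}\frac{\ind_{Q_z}(\theta)}{\mu(Q_z)}\,\Phi_zG+\zeta_o+\zeta_{\gamma_\theta(n)},\qquad\zeta_x:=(R_1-d(\cdot,x))_+.$$
The sum is at most $C$ everywhere, and at least $k$ on $\Gamma_c^\theta\cap\{3\le|x|\le n-1\}$. If $R_1=R_1(c)$ is large, then $\zeta_o+\zeta_{\gamma_\theta(n)}\ge1$ on the rest of $\Gamma_c^\theta(n)$. So $w_n^\theta$ has the announced size and support.

Since $|\nabla\Phi_z|^2\le C\Phi_z$, we have $|\pair{\Delta v}{\Phi_zG}|\le Cs_zg(z)$. Thus the function
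$$h_z:=b_z+\pair{\Delta v}{\Phi_zG}\Big(\eta_z-\frac{\ind_{Q_z}}{\mu(Q_z)}\Big)$$
has mean zero, vanishes outside $Q_z$, and is $Cs_z/\ell_{|z|}$-Lipschitz on $Q_z$. Lemma \ref{lem:atoms} and Step 1 give
\begin{equation}\label{eq:decomp}
\Big|v(\gamma_\theta(n))-v(o)-\pair{\Delta v}{w_n^\theta}-\sum_{|z|<n}h_z(\theta)\Big|\le Ce_n^\theta(v).
\end{equation}
For $n\le3$ the sum is empty and this bound is immediate. By construction we also have
\begin{equation}\label{eq:QV}
\sum_{|z|<n}s_z^2\,\ind_{Q_z}(\theta)\le C\int w_n^\theta|\nabla v|^2.
\end{equation}

\medskip\noindent\textbf{Step 3: the exponential bound.}
Here we follow the dyadic argument of \cite{CWW85}. Fix $j$ and keep only the points $z$ with $j(z)=j$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\mathcal P^j_{n-m}$, and put
$$\Sigma_n:=\sum_{|z|<n}h_z,\qquad X_n:=\E_\mu[\Sigma_n\mid\mathcal F_n],\qquad \omega_n^2:=\sum_{|z|=n}s_z^2\ind_{Q_z}.$$
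Since $\E_\mu[\Sigma_{n+1}-\Sigma_n\mid\mathcal F_n]=0$, the sequence $(X_n)$ is a martingale starting at $0$. Each cell is equal to $Q_z$ for boundedly many $z\in Y_n$. So the oscillation of $\Sigma_{n+1}$ on a cell of $\mathcal F_n$ is at most
$$\nu_n:=C\sum_{i\le n}\omega_ie^{-\alpha(n-i)},$$
which is $\mathcal F_n$-measurable. It follows that $|X_{n+1}-X_n|\le\nu_n$ and $|\Sigma_{n+1}-X_{n+1}|\le\nu_n$. By Young's inequality, $\sum_{i<n}\nu_i^2\le C\sum_{i<n}\omega_i^2$.

By Hoeffding's lemma, $\exp(\pm X_n-\frac12\sum_{i<n}\nu_i^2)$ are supermartingales. The maximal inequality shows that, outside a set of measure $2e^{-\tau}$, for all $n$,
$$|\Sigma_n|\le\tau+\frac12\sum_{i<n}\nu_i^2+\nu_{n-1}\le\tau+1+C\sum_{i<n}\omega_i^2.$$
We sum over $j$, rename $j_0(\tau+1)$ as $\tau$, and conclude with \eqref{eq:decomp} and \eqref{eq:QV}. \qed

\section{Density of energy}\label{sect:density}

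In view of Corollary \ref{cor:qual}, we allow $u$ to be any locally Lipschitz function on $M$ in this section and the next. All the functionals are then set equal to $+\infty$ on the open sets where $u$ is not harmonic.

By homogeneity we take $s=1$ in Theorem \ref{thm:main}(1), and we may assume $u(o)=0$. Given $F'$, we call a pair $(\theta,n)$, $n\in\mathbb N$, \emph{admissible} if $F'(\Gamma_{c'}^\theta(n))\le1$. Then $(\theta,i)$ is admissible for $i\le n$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:apriori}
N,A,D\le C\quad\text{on each ball } B(\gamma_\theta(i),c'-1),\ i\le n.
\end{equation}

We say that an estimate involving $\tau$ holds \emph{typically} if, provided $c'$ is large enough in terms of $c$, for each $\tau\ge1$ it holds for all admissible pairs with $\theta$ outside a set of measure $Ce^{-k\tau}$. The aperture $c$ is arbitrary, so an estimate which is already proved may be used with $c^*$ in place of $c$. We write $\Gamma_c$ and $w$ for $\Gamma_c^\theta(n)$ and $w_n^\theta$.

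\begin{lemma}\label{lem:four}
The following estimates hold typically:
\begin{enumerate}
\item $N(\Gamma_c)\le C\sqrt\tau$, if $F'=A$;
\item $A(\Gamma_c)^2\le C\tau$, if $F'=N$;
\item $N(\Gamma_c)\le C\tau$ and $A(\Gamma_c)^2\le C\tau$, if $F'=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each application of \eqref{eq:ito} the error term is bounded, by \eqref{eq:apriori}. Put $u^*:=\max_{i\le n}|u(\gamma_\theta(i))|$. By \eqref{eq:apriori} again, $N(\Gamma_{c^*})\le2u^*+C$.

(1) Take $v=u$ and $\beta=\sqrt\tau$. This gives $u^*\le C\sqrt\tau$.

(2) Take $v=u^2$. On $\Gamma_{c'}$ we have $|v|\le1$, $\Delta v=2|\nabla u|^2$ and $|\nabla v|^2\le4|\nabla u|^2$. Hence
$$2\int w|\nabla u|^2\le\frac\tau\beta+C\beta\int w|\nabla u|^2+C,$$
and we choose for $\beta$ a small constant.

(3) By \eqref{eq:AND}, $A(\Gamma_{c^*})^2\le N(\Gamma_{c^*})\le2u^*+C$. Taking $v=u$ gives $u^*\le\tau/\beta+C\beta(2u^*+C)+C$. With a small constant $\beta$ we get $u^*\le C\tau$.
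\end{proof}

\begin{lemma}\label{lem:modulus}
Let $F'=N$ and $\kappa=1$, or $F'=A$ and $\kappa=2$. Let $\phi$ be a convex $1$-Lipschitz function and let $I$ be a compact interval of length $|I|\le1$. Typically,
\begin{gather}
\pair{\Delta\phi(u)}{w}\le C\tau^{1/\kappa},\label{eq:convex}\\
\sup_{r,r'\in I}|\sigma_r(w)-\sigma_{r'}(w)|\le C\tau\sqrt{|I|}.\label{eq:modulus}
\end{gather}
The exceptional sets depend on $\phi$ and $I$, but the constants do not.
\end{lemma}

\begin{proof}
By admissibility and Lemma \ref{lem:four}, we have typically $N(\Gamma_{c^*})\le C\tau^{1/\kappa}$ and $A(\Gamma_{c^*})^2\le C\tau^{2/\kappa-1}$. So \eqref{eq:convex} follows from \eqref{eq:ito} with $v=\phi(u)$ and $\beta=\tau^{1-1/\kappa}$.

Let $I'=[r,r']\subset I$. We apply \eqref{eq:convex}, with aperture $c^*$, to a function $\phi$ such that $\phi''=\ind_{I'}/|I'|$. This gives, typically,
$$\int_{\Gamma_{c^*}}\ind_{I'}(u)|\nabla u|^2\le C\tau|I'|.$$
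Now let $v:=\frac12(|u-r|-|u-r'|)$. Then $\Delta v=\sigma_r-\sigma_{r'}$, $|v|\le|I'|$ and $|\nabla v|=\ind_{I'}(u)|\nabla u|$ almost everywhere. The occupation formula and \eqref{eq:apriori} give $e_n^\theta(v)\le C\sqrt{|I'|}$. By \eqref{eq:ito} with $\beta=|I'|^{-1/2}$, we have typically
$$|\sigma_r(w)-\sigma_{r'}(w)|\le C\tau\sqrt{|I'|}.$$

For each $i\ge0$, we apply this to the $2^i$ dyadic subintervals of $I$ of generation $i$, with $\tau+Ki$ in place of $\tau$. If $K$ is large, the exceptional sets have total measure at most $\sum_iC2^ie^{-k(\tau+Ki)}\le Ce^{-k\tau}$. Outside them, the oscillation of $r\mapsto\sigma_r(w)$ over the dyadic points of $I$ is at most
$$C\sum_{i\ge0}(\tau+Ki)2^{-i/2}\sqrt{|I|}\le C\tau\sqrt{|I|}.$$
This function is continuous, so \eqref{eq:modulus} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Since $\Gamma_c^\theta(t)\subset\Gamma_{c+1}^\theta(\lfloor t\rfloor)$, it is enough to show that $F(\Gamma_c)\le C\tau^{1/\kappa}$ typically. Lemma \ref{lem:four} covers the four cases where $F\ne D$.

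Let $F=D$. Typically $|u|\le C\tau$ on $\Gamma_{c^*}$, so that $\sigma_r(w)=0$ for $|r|>C\tau$. We cover $[-C\tau,C\tau]$ by at most $C\tau^2$ intervals of length $1/\tau$. On each of them we apply \eqref{eq:modulus}, and we apply \eqref{eq:convex} to $\phi=|\cdot-r|$ for an endpoint $r$. Outside a set of measure $C\tau^2e^{-k\tau}\le Ce^{-k\tau/2}$, we obtain
$$kD(\Gamma_c)\le\sup_r\sigma_r(w)\le C\tau^{1/\kappa}+C\sqrt\tau\le C\tau^{1/\kappa}.\qedhere$$
\end{proof}

Localizing to a cube $Q$ of level $m$, enlarging $c'$ and letting $t\to\infty$, we get
\begin{equation}\label{eq:localized}
\mu\{\theta\in Q\mid F(\Gamma_c^\theta(m,\infty))>\tau s,\ F'(\Gamma_{c'}^\theta(m,\infty))\le s\}\le Ce^{-k\tau^\kappa}\mu(Q).
\end{equation}

We recall the usual integration of a good-$\lambda$ inequality. For functions $f,h\ge0$,
\begin{equation}\label{eq:goodlambda}
\mu(f>T\lambda,\ h\le\varepsilon\lambda)\le\tfrac12T^{-p}\mu(f>\lambda)\ \text{ for all }\lambda>0
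\end{equation}
implies $\|f\|_p\le2^{1/p}T\varepsilon^{-1}\|h\|_p$. Indeed, one multiplies by $p\lambda^{p-1}$, integrates over $(0,\lambda_0)$, absorbs the right-hand side and lets $\lambda_0\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Choose $R$ such that $\Gamma_c^\theta\subset W_R^\theta(0,\infty)$. Put $f_n(\theta):=F(W_R^\theta(0,n))$ and $f:=\lim f_n\ge F_c$. Given $\lambda>0$, let $m(\theta)$ be the first $n$ such that $f_n(\theta)>\lambda$. The set $\{f>\lambda\}$ is a disjoint union of cubes $Q$, on each of which $m(\theta)$ equals the level $m$ of $Q$.

The functionals $A$ and $D$ are subadditive, and so is $N$ on sets which intersect. Hence $f(\theta)\le\lambda+F(W_R^\theta(m,\infty))$ on $Q$. Applying \eqref{eq:localized} on each $Q$, we get for $c'$ large enough
\begin{equation*}
\mu(f>2\lambda,\ F'_{c'}\le\varepsilon\lambda)\le C\exp(-k\varepsilon^{-\kappa})\,\mu(f>\lambda).
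\end{equation*}
This gives \eqref{eq:goodlambda} with $T=2$ and $\varepsilon^{-\kappa}=K\max(p,1)$, for a large constant $K$.
\end{proof}

\section{Local Fatou theorem}\label{sect:fatou}

Put $L^0(V):=\inf_r(|r|+D^r(V))$. The next lemma controls the growth of $u$ by a factor $T$. It is essential that $C_0$ does not depend on $T$.

\begin{lemma}\label{lem:stage}
Let $c>0$. There is $C_0$ such that, for every $T\ge1$, one can find $b>c$ and $\varepsilon>0$ with the following property. If $|u(o)|\le1$, then
$$\mu\Big\{\theta\ \Big|\ \exists t,\ \sup_{\Gamma_c^\theta(t)}|u|>T\text{ and }L^0(\Gamma_b^\theta(t))\le\varepsilon\Big\}\le\frac{C_0}T.$$
\end{lemma}

\begin{proof}
We may assume that $T$ is large. We shall choose successively $b_1$, $b_2=b_1+O(1)$, $b$ and $\varepsilon\le\frac12$, all depending on $T$. In this proof $C$ and $k$ do not depend on these choices, while $C_T$ may depend on $T,b_1,b_2,b$ but not on $\varepsilon$.

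\medskip\noindent\textbf{Step 1: reduction to the level $0$.}
Let $\theta$ belong to the set in the statement. Choose $t$ as there, and $r$ such that $|r|+D^r(\Gamma_b^\theta(t))\le2\varepsilon$. By \eqref{eq:harnack}, for all integers $i\le t$ and all $1\le R\le b-1$,
\begin{equation}\label{eq:stageH}
\sup_{B(\gamma_\theta(i),R)}|u|\le C_R\Big(1+\inf_{B(\gamma_\theta(i),R)}|u|\Big).
\end{equation}
Taking $R=c+O(1)$, we find an integer $i\le t$ such that $|u|\ge k_0T$ on $B(\gamma_\theta(i),1)$, where $k_0$ only depends on $M$ and $c$. Let $n=n(\theta)$ be the least such integer. It is positive because $k_0T>1$.

Using \eqref{eq:stageH} with $R=b-1$ and $i<n$, we see that $N(\Gamma^\theta_{b-O(1)}(n))\le C_T$. If $b$ is large in terms of $b_2$, Lemma \ref{lem:modulus} applies to $u/C_T$, with $F'=N$ and aperture $b_2$. We take the interval $[-2\varepsilon/C_T,2\varepsilon/C_T]$, and $\tau$ so large that the exceptional set has measure at most $1/T$. Outside that set,
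$$D^0(\Gamma_{b_2}^\theta(n))\le C_T\,\sigma_0(w_n^\theta)\le C_T\big(\sigma_r(w_n^\theta)+\sqrt\varepsilon\big)\le C_T\sqrt\varepsilon.$$
We choose $\varepsilon$ so that this is at most $1$. Let $E$ be the set of the remaining points $\theta$. It is enough to prove that $\mu(E)\le C/T$.

\medskip\noindent\textbf{Step 2: a comparison function.}
For $\theta\in E$, consider the cube of level $n(\theta)$ containing $\theta$. The maximal ones are disjoint and cover $E$. We keep finitely many of them, $Q_i$, associated with points $\theta_i$, with total measure at least $\mu(E)/2$. Put $n_i:=n(\theta_i)$, $z_i:=\gamma_{\theta_i}(n_i)$, and
$$h:=\sum_ig(\cdot,z_i),\qquad\Omega:=\bigcup_i\Gamma_{b_1}^{\theta_i}(n_i).$$
By \eqref{eq:base}, $h\ge k\mu(E)$ on $B(o,1)$, and $\mu_y(Q_i)\ge k$ for $y\in\overline B(z_i,1)$. The maximum principle gives $g(y,z_i)\le C\mu_y(Q_i)$ for all $y\in M$. Since the cubes are disjoint, $h\le C$.

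Let $y\notin\Omega$, and let $y'\in[y,o]$ be at distance $b_1/2$ from $y$. As $(o,z_i)_y\ge b_1-O(1)$, every geodesic $[y,z_i]$ passes at distance $O(1)$ from $y'$. By \eqref{eq:ancona}, $h(y)\le Cg(y,y')h(y')\le Ce^{-kb_1}$. We choose $b_1$ so large that $h\le1/T$ outside $\Omega$.

\medskip\noindent\textbf{Step 3: the maximum principle.}
Let $\xi\in\partial M$, and let $s$ be the largest time at which $d(\gamma_\xi(s),\Omega)\le c_1+O(1)$. Then $\gamma_\xi(s)$ is at distance at most $b_1+O(1)$ from one of the segments $[o,z_i]$. By hyperbolicity, so is the whole of $\gamma_\xi([0,s])$. Hence $\Omega\cap\Gamma_{c_1}^\xi\subset\Gamma_{b_2}^{\theta_i}(n_i)$ for this $i$, with $b_2=b_1+O(1)$. By Lemma \ref{lem:shadow} and Fubini's theorem,
$$\int_\Omega g\,d\sigma_0\le C\int_{\partial M}\sigma_0(\Omega\cap\Gamma_{c_1}^\xi)\,d\mu(\xi)\le C.$$

The function $f:=|u|+2\int_\Omega G(\cdot,y)\,d\sigma_0(y)$ is non-negative and harmonic in $\Omega$. By the last estimate, \eqref{eq:Gint} and \eqref{eq:stageH}, its mean on $B(o,1)$ is at most $C$. We have $f\ge k_0T\ge kTh$ on the balls $\overline B(z_i,1)$. The function $h$ is harmonic outside these balls, and $h\le1/T$ on $\partial\Omega$. By the maximum principle, $f\ge kT(h-1/T)$ in $\Omega$. Averaging over $B(o,1)$ gives $T\mu(E)\le C$.
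\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fatou}(1) and (3)]
We may assume $u(o)=0$, so that $L=L^0$. Choose $R$ such that $\Gamma_c^\theta(t)\subset W_R^\theta(0,\lfloor t\rfloor)$. We localize Lemma \ref{lem:stage} and apply it to $u/\lambda$. Since $q<1$, we can fix $T>1$ so large that the resulting bound $CC_0/T$ is at most $\frac12T^{-q}$. We obtain $R'$ and $\varepsilon$ such that, for every cube $Q$ of level $m$ with $|u(x_Q)|\le\lambda$,
\begin{equation}\label{eq:stage}
\mu\Big\{\theta\in Q\ \Big|\ \exists n\ge m,\ \sup_{W_R^\theta(m,n)}|u|>T\lambda,\ L^0(W_{R'}^\theta(m,n))\le\varepsilon\lambda\Big\}\le\frac{\mu(Q)}{2T^{q}}.
\end{equation}
Choose $c'$ such that $W_{R'}^\theta(0,n)\subset\Gamma_{c'}^\theta(n)$.

Let $m_\lambda(\theta)$ be the first $n$ such that $\sup_{W_R^\theta(0,n)}|u|>\lambda$. The set $\{m_\lambda<\infty\}$ is a disjoint union of cubes $Q$ of level $m_\lambda$. Each of them satisfies $|u(x_Q)|\le\lambda$, because $x_Q=o$ or $x_Q\in W_R^\theta(0,m_\lambda-1)$. Summing \eqref{eq:stage} over these cubes gives \eqref{eq:goodlambda} with $p=q$, $f(\theta)=\sup_{W_R^\theta(0,\infty)}|u|$ and $h=L_{c'}$. Since $N_c\le2f$, this proves (3).

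For (1), let $E_\lambda$ be the union of those cubes on which $L^0(W_{R'}^\theta(0,m_\lambda))\le s$. Then $E_{T\lambda}\subset E_\lambda$, and \eqref{eq:stage} gives $\mu(E_{T\lambda})\le T^{-q}\mu(E_\lambda)$ for $\lambda\ge s/\varepsilon$. By iteration, $\mu(E_\lambda)\le C(s/\lambda)^q$. The set in (1) is contained in $E_{\tau s/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qual}]
Clearly (2) implies (1). For the converse, let $U'$ be the set of points at distance greater than $1$ from $M\setminus U$. We multiply $u$ by a cut-off function so as to obtain a locally Lipschitz function on $M$ which agrees with $u$ on $U'$.

We apply Theorem \ref{thm:fatou}(1) with $q=\frac12$ and with each of the countably many base points $x_Q$, and we let $\tau\to\infty$. If $c_0$ is large enough, this shows that almost every $\theta$ satisfying (1) belongs to one of the sets
$$E_j:=\{\theta\mid\Gamma_{c_1}^\theta(j,\infty)\subset U'\text{ and }|u|\le j\text{ on }\Gamma_{c_1}^\theta(j,\infty)\},\qquad j\in\mathbb N.$$
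Since $\mu$ is doubling, almost every point of $E_j$ is a density point. Let $\theta$ be such a point, let $c>0$ and let $x\in\Gamma_c^\theta$. The shadow $S(x)$ lies in $B_\rho(\theta,C\ell_{|x|})$ and has comparable measure. For $|x|$ large it thus meets $E_j$, so that $x\in U'$ and $|u(x)|\le j$. Hence every tube has a tail in $U'$ on which $N$ is finite. By \eqref{eq:localized} with $F'=N$ and $\tau\to\infty$, at almost all these points $A$ and $D$ are also finite on a tail of every tube.

It remains to prove convergence. Fix $c$ and $\eta>0$. Let $E$ be the set of $\theta$ such that $A$ is finite on a tail of $\Gamma_{c'}^\theta$, while $N>\eta$ on every tail of $\Gamma_c^\theta$. For $s>0$, summing \eqref{eq:localized} over the cubes of level $m$ gives
$$\mu\{\theta\mid N(\Gamma_c^\theta(m,\infty))>\eta,\ A(\Gamma_{c'}^\theta(m,\infty))\le s\}\le Ce^{-k\eta^2/s^2}.$$
Each point of $E$ belongs to this set for all large $m$. Thus $\mu(E)\le Ce^{-k\eta^2/s^2}$ for all $s>0$, and $\mu(E)=0$.
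\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(2) and \ref{thm:fatou}(2)]
We may assume $c\ge c_0$. At almost every point where $u$ does not converge, Corollary \ref{cor:qual} shows that $N_c$, $A_c$ and $D_c$ are infinite. So $F'_{c'}(\theta,t)\to\infty$ there. Letting $\tau\to\infty$ in Theorem \ref{thm:fatou}(1), we see that $L_{c'}(\theta,t)\to\infty$ as well.

Apply Theorem \ref{thm:main}(1) with $s=2^j$ and $\tau_j=(\frac2k\log j)^{1/\kappa}$. By the Borel--Cantelli lemma, for almost every $\theta$, all large $j$ and all $t$, the inequality $F'_{c'}(\theta,t)\le2^j$ implies $F_c(\theta,t)\le\tau_j2^j$. We conclude by choosing $j$ such that $2^{j-1}<F'_{c'}(\theta,t)\le2^j$. For $L$ we argue in the same way, using Theorem \ref{thm:fatou}(1) with an exponent in $(q,1)$ and $\tau_j=j^{1/q}$.
\end{proof}

\section{Optimality}\label{sect:optimal}

In this section we prove Theorem \ref{thm:optimal}. We identify $\mathbb H^2$ with the unit disc, with $o=0$, $\theta=e^{2\pi i\xi}$ and $d\mu=d\xi$. The energy and the measures $\sigma_r$ are conformally invariant.

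\subsection{The exponents $\kappa$}

Let $f_n(z):=\log(1-(1-2^{-n})z)$. For the real or the imaginary part of $f_n$, the mass of $\sigma_r$ is the variation of the other part along the level line, where it is monotone. Together with \eqref{eq:AND}, this gives the following bounds on the whole disc:
\begin{equation}\label{eq:table}
\begin{aligned}
(N,A,D)&\le C\,(n,\sqrt n,1)&&\text{for }\operatorname{Re}f_n,\\
(N,A,D)&\le C\,(1,\sqrt n,n)&&\text{for }\operatorname{Im}f_n.
\end{aligned}
\end{equation}
If $0\le\xi<2^{-n}$, then $|f_n'(z)|\asymp(1-|z|)^{-1}$ on $\Gamma_c^\theta\cap\{|z|\le1-2^{-n}\}$. So $A_c(\theta)^2\ge kn$ for large $n$. By \eqref{eq:AND}, all the bounds in \eqref{eq:table} are then attained on $\Gamma_c^\theta$, up to constants.

For each pair $(F,F')$, there is a row of \eqref{eq:table} in which the bound for $F$ is $n^{1/\kappa}$ times the bound for $F'$. Let $h_n$ be the corresponding function. Taking $n=\lfloor p\rfloor$ gives $C_p\ge kp^{1/\kappa}$.

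For the law of the iterated logarithm, put $m_j:=2^{j^2}$, $n_j:=\lceil\log_2j\rceil$, and
$$u:=\sum_{j\ge3}m_ju_j,\qquad u_j(z):=h_{n_j}(z^{m_j}).$$
Let $E_j$ be the event that the fractional part of $m_j\xi$ is less than $2^{-n_j}$. These events depend on disjoint blocks of binary digits of $\xi$, and $\sum2^{-n_j}=\infty$. So almost every $\theta$ belongs to infinitely many of them. Let $t_j\asymp j^2$ be the hyperbolic distance from $0$ to $1-2^{-n_j}/m_j$.

On $B(o,t_j+c'+2)$, the terms of $u$ with index less than $j$ add up to at most $Cn_jm_{j-1}$. Those with index $i>j$ add up to $o(1)$, because $|z|^{m_i}\le\exp(-k2^{i+j}/j^2)$ there. Thus $|u/m_j-u_j|\le C2^{-j}$ on this ball. Since $t_j=O(j^2)$, replacing $u_j$ by $u/m_j$ changes $N$ and $A$ on the truncated tubes by $o(1)$. It also changes $\sigma_r(\psi)=\frac12\int|u_j-r|\,\Delta\psi$ by $o(1)$, uniformly in $r$, if $\psi$ is a cut-off function between $\Gamma_{c'}^\theta(t_j)$ and $\Gamma_{c'+1}^\theta(t_j)$ with bounded Laplacian.

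On the part of $\Gamma^\theta_{c'+1}$ where $1-|z|\le1/m_j$, the map $z\mapsto z^{m_j}$ has bounded multiplicity. Near the other part we have $|u_j|\le C|z|^{m_j}$, so that part contributes at most $C$ to each functional, by Lemma \ref{lem:local}. Hence $u/m_j$ satisfies the bounds \eqref{eq:table} on $\Gamma_{c'}^\theta(t_j)$, with $n=n_j$.

If $\theta\in E_j$, then $|\nabla u_j|\asymp1$ in the hyperbolic metric on the part of $\Gamma_c^\theta$ where $2^{-n_j}\le m_j(1-|z|)\le1$. So the energy of $u/m_j$ on $\Gamma_c^\theta(t_j)$ is at least $kn_j$, and by \eqref{eq:AND} all the bounds are again attained. For large $j$ and $\theta\in E_j$, we thus have
$$F_c(\theta,t_j)\ge kn_j^{1/\kappa}F'_{c'}(\theta,t_j),\qquad F'_{c'}(\theta,t_j)\le Cn_jm_j .$$
Moreover $A_c=\infty$ almost everywhere, so $u$ converges almost nowhere and $F'_{c'}(\theta,t)\to\infty$. As $\log\log(Cn_jm_j)\le Cn_j$, assertion (1) follows.

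\subsection{The endpoint $q=1$}

Let $P(z):=\frac{1+z}{1-z}$. For $u=\operatorname{Re}P$ we have $L_{c'}\le1$ and $N_c(\theta)\ge k|1-\theta|^{-1}-1$, which is not integrable. So Theorem \ref{thm:fatou}(3) fails for $q=1$.

If $\varepsilon>0$ is small, $u=\operatorname{Re}P^{1+\varepsilon}$ is positive on the tube $\Gamma^1_{c'+1}$ with vertex $1$. For $|1-\theta|\le ke^{-t}$ we then have $L_{c'}(\theta,t)\le1$ and $N_c(\theta,t)\ge e^{(1+\varepsilon)t}-1$. So Theorem \ref{thm:fatou}(1) fails for $q=1$.

Finally, take $n_j:=\lceil\log_2(j\log j)\rceil$, define $m_j$, $t_j$ and $E_j$ as above, and put
$$u(z):=\sum_{j\ge3}2^j\Big(\operatorname{Re}P\big((1-2^{-n_j})z^{m_j}\big)-1\Big).$$
Almost every $\theta$ still belongs to infinitely many $E_j$. On $B(o,t_j+c')$ the terms with index greater than $j$ add up to $o(1)$, and the term with index $i\le j$ is at least $-2^i$. Hence $L_{c'}(\theta,t_j)\le C2^j$. For $\theta\in E_j$, the term with index $j$ is at least $k2^j2^{n_j}$ at $\gamma_\theta(t_j)$, so $N_c(\theta,t_j)\ge k2^jj\log j$ for large $j$. Thus Theorem \ref{thm:fatou}(2) fails for $q=1$.

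\subsection{Small apertures}

The manifold $\mathbb H^2\times\mathbb S^2$ satisfies (H). It is also simply connected and roughly starlike, so it satisfies all the hypotheses of \cite{Pet13}. Let $o=(o_1,o_2)$ and
$$u(x,y):=\cosh d(o_1,x)\,\cos d(o_2,y).$$
The two factors are eigenfunctions of $\Delta$ with eigenvalues $2$ and $-2$, so $u$ is harmonic. A geodesic ray from $o$ is constant in the compact factor. Therefore $u>0$ on every tube $\Gamma_{\pi/2}^\theta$, and in particular $D^0(\Gamma_{\pi/2}^\theta)=0$. But $u$ tends to $+\infty$ along every ray from $o$. This completes the proof of Theorem \ref{thm:optimal}. \qed

\end{document}
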